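\documentclass[10pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\W}{{\rm W}}
\newcommand{\J}{{\rm J}}
\newcommand{\fr}{\penalty-20\null\hfill$\blacksquare$}

\title{A short proof of the hyperbolic Hahn--Banach theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In Gigli's theory of hyperbolic Banach spaces, the role of the Hahn--Banach
theorem is played by an extension result for linear maps from a prewedge to a
cone with joins, with a superadditive lower bound and a subadditive upper bound.
Neither space is assumed to be cancellative.

We give a short and self-contained proof of this result in its full generality.
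A maximal subwedge of the product of the two spaces compatible with the data
turns out to be the hypograph of a map. This map is superadditive because its
hypograph is a subwedge, and subadditive because maximality expresses it as an
infimum of differences. No extension by one vector at a time is needed, and
nothing is ever cancelled in the source.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Context and overview}

In \cite{Gigli25} Gigli develops a functional analysis suited to Lorentzian
signature. Its spaces only allow linear combinations with non-negative
coefficients, and they typically contain infinite elements, so that $a+v=b+v$
does not force $a=b$.

Four results are highlighted in that paper. One is the existence of directed
completions, already known from \cite{Mark76} and \cite{ZF10}, and one is an
order-theoretic form of Baire's theorem. The other two are an extension theorem
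of Hahn--Banach type and a complement to it, concerning the preservation of
directed suprema. This note is about the extension theorem,
\cite[Theorem 3.17]{Gigli25}. It is the basic existence result of the linear
theory, and it is the one whose proof is singled out in \cite{Gigli25} as being
complicated by the failure of cancellation.

That proof, the only one we know of for the full statement, follows the
classical scheme. A linear map $M$ is defined on a subwedge $\W'$, a vector $v$
is adjoined, and a value is chosen for $M(v)$. One must then show that
$a+tv\mapsto M(a)+tM(v)$ is well defined and inherits the hypothesis of the
theorem. This leads to inequalities such as
\begin{equation}
\label{eq:twosides}
a+tv+b\leq c+sv+d,
\end{equation}
where $v$ occurs on both sides and cannot be removed. They are treated in four
cases, according to the values of $s$ and $t$, by means of approximate
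cancellation in the source and of a calculus for the `parts at infinity' of
elements of the target.

\subsection{Main result}

Our {\bf main result} is a
\[
\text{proof of the extension theorem in which \eqref{eq:twosides} never arises,}
\]
see Theorem \ref{thm:ext}. The idea is the following. Let $\W$ be the source and
$\J$ the target. The lower and upper constraints on the extension form two
subwedges $A$ and $B$ of $\W\times\J$, with $A$ lying below $B$. We leave $B$
fixed and enlarge $A$ to a maximal subwedge $G$ still lying below $B$. Since only
one of the two sets grows, a vector adjoined to $G$ appears on one side only of
the relation to be checked, and its coefficient is removed by scaling.
Maximality then shows that $G$ is the hypograph of
\begin{equation}
\label{eq:formula}
\hat M(v)=\inf\big\{y-x\ :\ (w,x)\in G,\ (v+w,y)\in B\big\}.
\end{equation}
A map whose hypograph is a subwedge is superadditive, and a map of the form
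\eqref{eq:formula} is subadditive. Hence $\hat M$ is linear. Besides Zorn's
lemma, the only tool is Lemma \ref{le:diff}, which gives a meaning to $y-x$ and
is proved in a few lines from the axioms.

\medskip

Several ingredients come from earlier work. Lemma \ref{le:diff} condenses the
cancellation properties and the maximal difference of
\cite[Section 3.1]{Gigli25}, and the value $M(v)$ chosen in \cite{Gigli25} is
also an infimum of differences. For real valued maps, auxiliary functionals like
\eqref{eq:formula} go back at least to Pt\'ak's proof \cite{Ptak56} of the
Mazur--Orlicz theorem. Sandwich theorems on semigroups and cones with scalar
values have a long history, see \cite{Kauf66}, \cite{Kranz72}, \cite{Fuch74},
\cite{FL81}, \cite{Roth00} and \cite{Tix01}. From this literature we borrow the
principle of applying Zorn's lemma to non-linear objects defined everywhere, and
deducing linearity from extremality. The closest statement there is Roth's, for
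the target $[0,+\infty]$, where the linear map is found as a minimal monotone
sublinear one (see also \cite[Section 8.1]{GL25}). For general non-cancellative
targets the closest work is Wehrung's: he characterizes the injective positively
ordered monoids by arithmetical conditions \cite{Weh1} and shows that they are
the retracts of powers of $[0,+\infty]$ \cite{Weh2}. This suggests a reduction to
the scalar case, at the price of that structure theory.

None of these results is used below. What we add is the observation that a
single maximal subwedge yields at once the extension property, the two bounds
and both halves of linearity, for an arbitrary cone with joins.

\section{The extension theorem}

\subsection{Prewedges, cones with joins and differences}

The notions in the next three definitions are those of \cite{Gigli25}.

\begin{definition}[Prewedge]
A prewedge is a commutative monoid $(\W,+,0)$ with a multiplication by scalars in
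$[0,+\infty)$ such that
\[
0v=0,\quad 1v=v,\quad \lambda(\eta v)=(\lambda\eta)v,\quad
(\lambda+\eta)v=\lambda v+\eta v,\quad \lambda(v+w)=\lambda v+\lambda w
\]
for all $v,w\in\W$ and $\lambda,\eta\in[0,+\infty)$. We write $v\leq w$ if
$w=v+z$ for some $z\in\W$. A subwedge is a subset that contains $0$ and is stable
under both operations.
\end{definition}

The relation $\leq$ is a preorder and $0\leq v$ for every $v$. Inequalities can
be added and multiplied by scalars, and $\lambda v\leq\eta v$ if
$\lambda\leq\eta$. The product of two prewedges, with componentwise operations,
is a prewedge.

\begin{definition}[Cone with joins]
A cone with joins is a prewedge $\J$ in which $\leq$ is a partial order, directed
subsets have suprema, all subsets have infima, and
\begin{align}
\label{eq:scal}
x&=\sup_{0\leq\eta<1}\eta x&&\forall x\in\J,\\
\label{eq:inf}
\inf(x+S)&=x+\inf S&&\forall x\in\J,\ S\subset\J.
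\end{align}
\end{definition}

\begin{definition}[Superadditive, subadditive and linear maps]
Let $\W$ be a prewedge and $\J$ a cone with joins. A map $f:\W\to\J$ with
$f(0)=0$ is superadditive if
\[
f(\lambda_1v_1+\lambda_2v_2)\geq\lambda_1f(v_1)+\lambda_2f(v_2)
\qquad\forall v_1,v_2\in\W,\ \lambda_1,\lambda_2\in[0,+\infty).
\]
It is subadditive if the same holds with $\leq$, and linear if it holds with
equality.
\end{definition}

All we need to know about the target is contained in the following statement.

\begin{lemma}[Differences]\label{le:diff}
Let $\J$ be a cone with joins and $x,y\in\J$ with $x\leq y$. Then there is a
unique element $y-x\in\J$ such that, for all $r,s\in\J$,
\begin{equation}
\label{eq:diff}
r+x\leq s+y\qquad\Leftrightarrow\qquad r\leq s+(y-x).
\end{equation}
\end{lemma}

\begin{proof}
Taking $s=0$ gives uniqueness. For existence, write $y=x+z$ and put
\[
y-x:=\inf_{n\geq1}\big(z+\tfrac1nx\big).
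\]
$\Leftarrow$ For every $n\geq1$ we have
$(y-x)+x\leq y+\frac1nx\leq\frac{n+1}{n}y$. Multiplying by $\frac n{n+1}$ and
using \eqref{eq:scal} we get $(y-x)+x\leq y$. It is therefore enough to add $x$
to both sides of $r\leq s+(y-x)$.

\smallskip\noindent
$\Rightarrow$ The assumption reads $r+x\leq(s+z)+x$. Applying it $n$ times, each
time to replace one copy of $r$ with $s+z$, we obtain
\[
nr\leq nr+x\leq n(s+z)+x.
\]
Thus $r\leq s+(z+\frac1nx)$ for every $n\geq1$, and \eqref{eq:inf} gives
$r\leq s+(y-x)$.
\end{proof}

For instance, in $\J=[0,+\infty]$ this is the usual difference, completed by the
rule $\infty-\infty=\infty$.

\subsection{Extension via a maximal subwedge}

We can now prove \cite[Theorem 3.17]{Gigli25}. As observed there, assumption
\eqref{eq:hyp} is also necessary for the conclusion, because linear maps are
monotone.

\begin{theorem}[Gigli's extension theorem]\label{thm:ext}
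Let $\W'$ be a subwedge of a prewedge $\W$, and let $\J$ be a cone with joins.
Suppose that $\varphi:\W\to\J$ is superadditive, $\psi:\W\to\J$ is subadditive,
$M:\W'\to\J$ is linear, and that for all $a,c\in\W'$ and $b,d\in\W$
\begin{equation}
\label{eq:hyp}
a+b\leq c+d\qquad\Rightarrow\qquad M(a)+\varphi(b)\leq M(c)+\psi(d).
\end{equation}
Then $M$ has a linear extension $\hat M:\W\to\J$ with
$\varphi\leq\hat M\leq\psi$ at every point of $\W$.
\end{theorem}

\begin{proof}
Since $M$ is linear, $\varphi$ superadditive and $\psi$ subadditive, the sets
\[
\begin{split}
A&:=\big\{(a+b,x)\ :\ a\in\W',\ b\in\W,\ x\leq M(a)+\varphi(b)\big\},\\
B&:=\big\{(c+d,y)\ :\ c\in\W',\ d\in\W,\ y\geq M(c)+\psi(d)\big\}
\end{split}
\]
are subwedges of $\W\times\J$. Say that $G\subset\W\times\J$ \emph{lies below}
$B$ if
\[
(u,x)\in G,\quad(u,y)\in B\qquad\Rightarrow\qquad x\leq y.
\]
By \eqref{eq:hyp}, $A$ lies below $B$. The union of a non-empty chain of
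subwedges lying below $B$ is again such a subwedge. Hence, by Zorn's lemma, $A$
is contained in a maximal subwedge $G$ lying below $B$.

\medskip\noindent
{\sc Step 1: $G$ is a hypograph.} For $v\in\W$ put
\[
T(v):=\big\{(x,y)\in\J^2\ :\ (w,x)\in G\text{ and }(v+w,y)\in B
\text{ for some }w\in\W\big\}.
\]
We claim that for every $z\in\J$
\begin{equation}
\label{eq:member}
(v,z)\in G\qquad\Leftrightarrow\qquad z+x\leq y\quad\forall(x,y)\in T(v).
\end{equation}
For $\Rightarrow$, let $w$ be as in the definition of $T(v)$ and compare
$(v+w,z+x)\in G$ with $(v+w,y)\in B$. For $\Leftarrow$, by maximality it suffices
to show that the subwedge
\[
\big\{(tv+w,tz+x)\ :\ t\in[0,+\infty),\ (w,x)\in G\big\},
\]
which contains $G$ and $(v,z)$, lies below $B$. So let $(w,x)\in G$ and
$(tv+w,y)\in B$: we need $tz+x\leq y$. If $t=0$ this holds because $G$ lies below
$B$. If $t>0$, dividing both pairs by $t$ shows that
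$(t^{-1}x,t^{-1}y)\in T(v)$, whence $z+t^{-1}x\leq t^{-1}y$. The claim is proved.

Since $(v,0)\in A\subset G$, by \eqref{eq:member} we have $x\leq y$ for every
$(x,y)\in T(v)$. We may thus define
\[
\hat M(v):=\inf_{(x,y)\in T(v)}(y-x),
\]
and \eqref{eq:diff} with $s=0$ turns \eqref{eq:member} into
\begin{equation}
\label{eq:hypo}
(v,z)\in G\qquad\Leftrightarrow\qquad z\leq\hat M(v).
\end{equation}
In particular, $G$ contains the graph of $\hat M$.

\medskip\noindent
{\sc Step 2: extension and bounds.} As $G$ contains $A$ and lies below $B$,
\eqref{eq:hypo} gives
\[
M(a)+\varphi(b)\leq\hat M(a+b)\leq M(a)+\psi(b)\qquad\forall a\in\W',\ b\in\W.
\]
With $b=0$ we see that $\hat M$ extends $M$, so that also $\hat M(0)=0$. With
$a=0$ we see that $\varphi\leq\hat M\leq\psi$.

\medskip\noindent
{\sc Step 3: linearity.} The subwedge $G$ contains all non-negative combinations
of points of the graph of $\hat M$, so by \eqref{eq:hypo} $\hat M$ is
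superadditive. It is then homogeneous, because for $\lambda>0$ we have
$\hat M(\lambda v)\geq\lambda\hat M(v)$ and
$\hat M(v)\geq\lambda^{-1}\hat M(\lambda v)$. It remains to show that
$\hat M(v_1+v_2)\leq\hat M(v_1)+\hat M(v_2)$.

Let $(x_i,y_i)\in T(v_i)$, $i=1,2$. Since $G$ and $B$ are stable under sums,
$(x_1+x_2,y_1+y_2)\in T(v_1+v_2)$, and thus by \eqref{eq:member}
\[
\hat M(v_1+v_2)+x_1+x_2\leq y_1+y_2.
\]
By \eqref{eq:diff} we get $\hat M(v_1+v_2)+x_1\leq y_1+(y_2-x_2)$ and, by
\eqref{eq:diff} again,
\[
\hat M(v_1+v_2)\leq(y_1-x_1)+(y_2-x_2).
\]
Taking the infimum first over $T(v_1)$ and then over $T(v_2)$, we conclude by
\eqref{eq:inf}.
\end{proof}

\subsection{Some comments}

\begin{remark}[What is used]{\rm
The order of the source plays no role in the proof, as \eqref{eq:hyp} is only
invoked when $a+b=c+d$. By contrast, Case 2 of the proof in \cite{Gigli25} passes
from `$u\leq(1+\frac1n)u'$ for all $n$' to `$u\leq u'$' in $\W$. This inference
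follows from the analogue of \eqref{eq:scal} in $\W$, which is listed among the
properties used in \cite[Remark 3.20]{Gigli25} but is not an axiom of prewedges:
in the lexicographic half-plane of \cite[Section 5.6]{Gigli25} the inference
fails for $u=(1,1)$ and $u'=(1,0)$. The argument above covers every prewedge, as
the statement requires.

In the target we used only that the order is the one induced by the sum, the
existence of infima, \eqref{eq:scal} and \eqref{eq:inf}.
}\fr\end{remark}

\begin{remark}[Other preorders on the source]{\rm
Let $\preceq$ be any preorder on $\W$ preserved by sums and by multiplication by
scalars, and assume \eqref{eq:hyp} with $a+b\preceq c+d$ as its premise. Replace
$B$ with the larger subwedge
\[
\big\{(u,y)\ :\ u\preceq c+d\text{ and }y\geq M(c)+\psi(d)
\text{ for some }c\in\W',\ d\in\W\big\}.
\]
The proof goes through unchanged. Moreover $v\preceq v'$ now implies
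$T(v')\subset T(v)$, so that $\hat M$ is $\preceq$-monotone. For $\W'=\{0\}$ and
$\J=[0,+\infty]$ this is Roth's sandwich theorem, in the form recalled in
\cite[Section 8.1]{GL25}.
}\fr\end{remark}

\begin{thebibliography}{10}

\bibitem{Fuch74}
{\sc B.~Fuchssteiner}, {\em Sandwich theorems and lattice semigroups},
J. Funct. Anal., 16 (1974), pp.~1--14.

\bibitem{FL81}
{\sc B.~Fuchssteiner and W.~Lusky}, {\em Convex cones}, vol.~56 of North-Holland
Mathematics Studies, North-Holland, Amsterdam, 1981.

\bibitem{Gigli25}
{\sc N.~Gigli}, {\em Hyperbolic {B}anach spaces}.
\newblock Preprint, arXiv: 2503.10467.

\bibitem{GL25}
{\sc J.~Goubault-Larrecq}, {\em Semitopological barycentric algebras}.
\newblock Preprint, arXiv: 2512.12865.

\bibitem{Kauf66}
{\sc R.~Kaufman}, {\em Interpolation of additive functionals}, Studia Math.,
27 (1966), pp.~269--272.

\bibitem{Kranz72}
{\sc P.~Kranz}, {\em Additive functionals on abelian semigroups},
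Comment. Math. Prace Mat., 16 (1972), pp.~239--246.

\bibitem{Mark76}
{\sc G.~Markowsky}, {\em Chain-complete posets and directed sets with
applications}, Algebra Universalis, 6 (1976), pp.~53--68.

\bibitem{Ptak56}
{\sc V.~Pt\'ak}, {\em On a theorem of {M}azur and {O}rlicz}, Studia Math.,
15 (1956), pp.~365--366.

\bibitem{Roth00}
{\sc W.~Roth}, {\em Hahn--{B}anach type theorems for locally convex cones},
J. Austral. Math. Soc. Ser. A, 68 (2000), pp.~104--125.

\bibitem{Tix01}
{\sc R.~Tix}, {\em Some results on {H}ahn--{B}anach-type theorems for continuous
d-cones}, Theoret. Comput. Sci., 264 (2001), pp.~205--218.

\bibitem{Weh1}
{\sc F.~Wehrung}, {\em Injective positively ordered monoids {I}},
J. Pure Appl. Algebra, 83 (1992), pp.~43--82.

\bibitem{Weh2}
{\sc F.~Wehrung}, {\em Injective positively ordered monoids {II}},
J. Pure Appl. Algebra, 83 (1992), pp.~83--100.

\bibitem{ZF10}
{\sc D.~Zhao and T.~Fan}, {\em Dcpo-completion of posets}, Theoret. Comput.
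Sci., 411 (2010), pp.~2167--2173.

\end{thebibliography}

\end{document}
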